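\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\FC{\mathcal FC}
\def\VFC{\mathcal V\mathcal FC}

\begin{document}

\title{Sharp existence and uniqueness results for continuity equations in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuity equations, log-concave measures, reaction--diffusion equations, Osgood condition}
\subjclass[2020]{35Q49, 35R15, 60H07, 60H15}

\begin{abstract}
We study solutions of continuity equations in a separable Hilbert space which have a density with respect to a reference measure $\gamma$. Existence is proved for an arbitrary probability measure $\gamma$ under a one-sided Osgood condition on the divergence, and this condition cannot be weakened. When $\gamma$ is log-concave we prove uniqueness of signed solutions in $L^\infty(0,T;L^{p'})$ for vector fields in $L^1(0,T;W^{1,p})$, for every $1\le p<\infty$ and with no assumption on the divergence. The exponent $p'$ is optimal. The same uniqueness holds for the invariant measure of a reaction--diffusion equation with a non-symmetric transition semigroup, as soon as the field itself is integrable to some power larger than $p$. Finally, we show that uniqueness does not follow from Fomin differentiability of $\gamma$. It can fail for a measure with bounded logarithmic derivatives and a bounded field which has bounded divergence and belongs to $W^{1,p}$ for all finite $p$.
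\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable Hilbert space, $\gamma$ a Borel probability measure on $H$ and $F:[0,T]\times H\to H$ a Borel vector field. We look for solutions of the form $\rho(t,x)\gamma(dx)$ to the continuity equation driven by $F$, that is, for functions $\rho$ such that
\begin{equation}\label{CE}
\int_0^T\!\!\int_H\big[D_tu+\langle D_xu,F\rangle\big]\rho\,d\gamma\,dt=-\int_Hu(0,\cdot)\rho_0\,d\gamma
\end{equation}
for all $u(t,x)=g(t)\varphi(x)$ with $g\in C^1([0,T])$, $g(T)=0$ and $\varphi\in\FC^1_b$. Here $\FC^k_b$ consists of the functions $\tilde\varphi(\langle h_1,x\rangle,\dots,\langle h_n,x\rangle)$ with $\tilde\varphi\in C^k_b(\R^n)$ and $h_i\in H$. We denote by $\VFC^k_b$ the finite sums $\sum\varphi_ih_i$ with $\varphi_i\in\FC^k_b$, and we write $F_t=F(t,\cdot)$, $\rho_t=\rho(t,\cdot)$.

\begin{Definition}
Let $\rho_0\in L^1(H,\gamma)$. A \emph{solution} with initial datum $\rho_0$ is a function $\rho$, of arbitrary sign, such that $\rho$ and $\rho|F|$ are $dt\otimes\gamma$-integrable and \eqref{CE} holds.
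\end{Definition}

By dominated convergence, restricting the $h_i$ to a dense subspace gives the same notion. As usual, \eqref{CE} extends to all cylindrical $u$ of class $C^1_b$ in $(t,x)$. It can also be written between any two Lebesgue points of $t\mapsto\rho_t\in L^1(H,\gamma)$, or between $0$ and such a point.

Da Prato, Flandoli and R\"ockner \cite{DFR} studied this problem under the following assumption.

\begin{Hypothesis}\label{h1}
For every $h$ in a dense subspace of $H$ there is a function $\beta_h$, with $e^{c|\beta_h|}\in L^1(H,\gamma)$ for some $c>0$, such that $\int\partial_h\varphi\,d\gamma=-\int\varphi\beta_h\,d\gamma$ for all $\varphi\in\FC^1_b$.
\end{Hypothesis}

Their existence theorem \cite[Theorem 2.1]{DFR} requires in addition that $\rho_0$ has finite entropy, that $F$ is bounded, and that $F$ is a limit of smooth cylindrical fields whose regularized divergences satisfy a uniform exponential bound. Their uniqueness theorem \cite[Theorem 3.11]{DFR} concerns the measure of Example \ref{ex2}(iii) below. We shall see that Hypothesis \ref{h1} is not needed for existence and is not enough for uniqueness.

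For existence we assume only the following.

\begin{Hypothesis}\label{h2}
$|F|$ is $dt\otimes\gamma$-integrable. There are a Borel function $V\ge0$ on $[0,T]\times H$, a nonnegative $\ell\in L^1(0,T)$, and a continuous, concave, nondecreasing function $\omega$ on $[0,1]$, vanishing only at $0$, such that for a.e.\ $t$
\begin{align}
\int_H\langle D_x\varphi,F_t\rangle\,d\gamma&\le\int_H\varphi V_t\,d\gamma&&\text{for all nonnegative }\varphi\in\FC^1_b,\label{div}\\
\int_EV_t\,d\gamma&\le\ell(t)\,\omega(\gamma(E))&&\text{for all Borel sets }E,\label{conc}
\end{align}
and
\begin{equation}\label{osg}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
\end{Hypothesis}

If $F_t$ has a divergence with respect to $\gamma$, then \eqref{div} says that $D_x^*F_t=-\operatorname{div}_\gamma F_t\le V_t$.

\begin{Example}\label{ex1}
(i) Suppose that for some $\delta>0$
\begin{equation}\label{exp}
\int_0^T\log M_t\,dt<\infty,\qquad M_t:=\int_He^{\delta V_t}d\gamma .
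\end{equation}
Jensen's inequality gives $\int_EV_t\,d\gamma\le\delta^{-1}\gamma(E)\log(M_t/\gamma(E))$. Hence, for any $K\ge1$, \eqref{conc} and \eqref{osg} hold with $\omega(r)=r(K+\log\frac1r)$ and $\ell(t)=\delta^{-1}(1+K^{-1}\log M_t)$.

(ii) The assumptions of \cite[Theorem 2.1]{DFR} imply \eqref{div} and \eqref{exp}. Indeed, they provide uniformly bounded cylindrical fields $F_j\to F$ a.e. Fatou's lemma in the regularization parameters shows that $\exp(\delta(D_x^*F_j)^+)$ is bounded in $L^1(dt\otimes\gamma)$. Take for $V$ a weak $L^2$ limit point of $(D_x^*F_j)^+$.

(iii) Let $\Theta$ be a strictly increasing superlinear Young function, and suppose that the Luxemburg norm $\ell(t)$ of $V_t$ in $L^\Theta(H,\gamma)$ is integrable. Jensen's inequality gives \eqref{conc} with $\omega(r)=r\Theta^{-1}(1/r)$. Condition \eqref{osg} holds, for instance, if $\Theta(v)=\exp\big(v/(\log v\,\log\log v)\big)$ for large $v$.
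\end{Example}

For uniqueness, $\gamma$ will either be log-concave or satisfy the next assumption. Given an orthonormal basis $(e_n)$, let $P_N$ be the orthogonal projection onto $H_N=\operatorname{span}(e_1,\dots,e_N)$, and let $\gamma_N$ be the image of $\gamma$ under $P_N$.

\begin{Hypothesis}\label{h3}
There are an orthonormal basis and numbers $a\in(0,1]$, $q\in(1/a,\infty)$, $M<\infty$ with the following property. For every $N$ we can write $\gamma_N=f_Ne^{-U_N}dx$, where $0\le f_N\in W^{1,1}_{loc}(H_N)$, $U_N$ is real valued, $U_N(x)-\frac12\langle S_Nx,x\rangle$ is convex for some symmetric matrix $S_N\ge0$, and
\[
\Big\|(I+S_N)^{-\frac{1-a}2}\,\frac{Df_N}{f_N}\Big\|_{L^q(\gamma_N)}\le M .
\]
\end{Hypothesis}

\begin{Example}\label{ex2}
(i) Gaussian measures and the Gibbs measures of \cite[Example 1.3(ii)]{DFR} are log-concave.

(ii) Let $\gamma=f\gamma_0$, where $\gamma_0$ is a nondegenerate Gaussian measure and $f^{1/q}\in W^{1,q}(H,\gamma_0)$ for some $q>1$. Hypothesis \ref{h3} holds with $a=1$. To see this, take the eigenbasis of the covariance, let $f_N$ be the conditional expectation of $f$, and use Jensen's inequality.

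(iii) Let $H=L^2(0,1)$, let $A$ be the Dirichlet Laplacian, and let $\gamma$ be the invariant measure of
\begin{equation}\label{RD}
dX=(AX+b(X))\,dt+B\,dW .
\end{equation}
Here $b$ is a decreasing polynomial of odd degree, $B\in L(H)$ has a bounded inverse, and $W$ is a cylindrical Wiener process. For $B=I$ this measure is log-concave. For general $B$ the transition semigroup need not be symmetric and no formula for $\gamma$ is available. We prove in Proposition \ref{pRD} that Hypothesis \ref{h3} holds for some $a>0$ and all large $q$.
\end{Example}

In Section 2 we prove existence under Hypothesis \ref{h2} for every $\gamma$. For bounded $F$ the result covers every integrable initial datum. We also show that it fails for each $\omega$ violating \eqref{osg}.

In Section 3 we prove uniqueness in $L^\infty(0,T;L^{p'}(H,\gamma))$ for Sobolev fields, in the whole range $1\le p<\infty$ and without any condition on the divergence (Theorem \ref{tmain}). For the measure of Example \ref{ex2}(iii), \cite[Theorem 3.11]{DFR} asks for a Dirichlet-type bound on $(-A)^{\theta_0}F$ with $\theta_0>1/4$, for integrability of $(-A)^{1/2+\theta}F$ with $\theta>\theta_0$, and for integrability of $\operatorname{div}F$. Corollary \ref{cRD} dispenses with both powers of $A$ and with the divergence.

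In Section 4 we construct a measure satisfying Hypothesis \ref{h1} for which Sobolev regularity and bounded divergence do not give uniqueness.

The finite dimensional theory goes back to \cite{DL,Am}. Subexponentially integrable divergences, of class $\exp(L/\log L)$, were treated in \cite{CJMO} by following the measure of transported sets, as we do in Section 2. The optimal range of exponents in dimension $d$ was recently found in \cite{CS}; it shrinks to the dual range as $d\to\infty$.

In infinite dimensions, fields with values in the Cameron--Martin space of a Gaussian measure were studied in \cite{AF,Tr}. The paper \cite{KR} treats certain product and Gibbs measures in a similar geometry. These results are not comparable with ours, since we measure $F$ and its derivative in $H$, as is done in \cite{DFR14} for Gaussian $\gamma$ and in \cite{DFR}. In this geometry the closest later work is \cite{ABT}. There, Lusin--Lipschitz inequalities are proved for Gaussian measures when $p>1$, and in $RCD(K,\infty)$ spaces when $p=2$; the Gaussian ones are applied to flows. The general theory of \cite{AT} needs a symmetric semigroup with gradient estimates, and bounds on the divergence. Theorem \ref{tmain} covers $p=1$, all log-concave measures, the non-symmetric Example \ref{ex2}(iii), and signed solutions with uncontrolled divergence. On the other hand, we use the full derivative of $F$ in the Hilbert--Schmidt norm, whereas \cite{AF,AT} need only its symmetric part and \cite{Tr} allows $BV$ fields. Also, for $B\ne I$ we need $F\in L^s$ for some $s>p$, and we do not know whether $s=p$ suffices.

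Our uniqueness proof uses no commutators. It rests on the logarithmic transport distance of Seis \cite{Se}, the Eulerian form of the functional of Crippa and De Lellis \cite{CDL}. We estimate this distance one dyadic scale at a time; see \cite{DPF} for a different scale-by-scale argument on the torus. At each scale we condition $\gamma$ on an observation with Gaussian noise, which is the fixed-time form of Eldan's localization \cite{El,KL}.

We end with some notation. We write $\|\cdot\|_p$ for the norm of $L^p(H,\gamma)$ and $p'$ for the conjugate exponent. Derivatives of vector fields are always measured in the Hilbert--Schmidt norm $\|\cdot\|_{HS}$. We say that $F\in W^{1,p}(H,\gamma;H)$ if there are $G_n\in\VFC^1_b$ such that $G_n\to F$ in $L^p$ and $DG_n$ converges in $L^p$ to a limit $DF$. Under Hypothesis \ref{h1} this limit is unique; otherwise any such limit may be used. The total variation distance $\|\cdot\|_{TV}$ between two probabilities takes values in $[0,2]$. Results of \cite{DFR} are numbered as in its arXiv version.

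\section{The main existence result}

Assume Hypothesis \ref{h2} and let $\rho_0$ be a probability density. Put $L=\int_0^T\ell\,dt$ and $\Phi(0)=0$, and define
\[
\Phi(r)=\max\Big\{r_1\in[r,1]:\int_r^{r_1}\frac{dv}{\omega(v)}\le L\Big\},\qquad
\kappa_0(r)=\sup\Big\{\int\chi\rho_0\,d\gamma:\ 0\le\chi\le1,\ \int\chi\,d\gamma\le r\Big\}.
\]
The function $\kappa:=\kappa_0\circ\Phi$ is nondecreasing and bounded by $1$. By \eqref{osg}, $\kappa(r)\to0$ as $r\to0$.

\begin{Theorem}\label{tex}
Let $\gamma$ be any Borel probability measure on $H$, assume Hypothesis \ref{h2}, and let $\rho_0$ be a probability density. Suppose that
\begin{equation}\label{flux}
m(t):=\int_0^\infty\kappa\big(\gamma(|F_t|>\lambda)\big)\,d\lambda\quad\text{belongs to }L^1(0,T),
\end{equation}
which is always the case if $F$ is bounded. Then \eqref{CE} has a solution $\rho$ such that every $\rho_t$ is a probability density, $t\mapsto\rho_t$ is weakly continuous in $L^1(H,\gamma)$, and
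\begin{equation}\label{ui}
\int_H\chi\rho_t\,d\gamma\le\kappa\Big(\int_H\chi\,d\gamma\Big)\qquad\text{for all }t\in[0,T]\text{ and all Borel }\chi:H\to[0,1].
\end{equation}
\end{Theorem}

\begin{proof}
\textbf{Step 1} (regularization). Fix an orthonormal basis. Let $X$ have law $\gamma$, and let $Z_1,Z_2,\dots$ be independent standard normal variables, independent of $X$. Put $Y_n=P_nX+\frac1n\sum_{i\le n}Z_ie_i$, so that $Y_n\to X$ in probability. Let $\eta$ be the density of $N(0,n^{-2}I)$ on $H_n$. The law $\gamma^n$ of $Y_n$ has the smooth positive density $w(y)=\int\eta(y-P_nx)\gamma(dx)$. Define
\[
F^n_t(y)=\frac1{w(y)}\int_HP_nF_t(x)\,\eta(y-P_nx)\,\gamma(dx),
\]
and define $V^n_t$ and $\rho^n_0$ in the same way from $V_t$ and $\rho_0$. These are the conditional expectations of $P_nF_t(X)$, $V_t(X)$ and $\rho_0(X)$ given $Y_n=y$. On compact sets, each $y$-derivative of $F^n_t$ is bounded by a constant times $\|F_t\|_1$. Choosing $\varphi=\eta(y-P_n\cdot)$ in \eqref{div} gives
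\begin{equation}\label{divn}
-\operatorname{div}(wF^n_t)\le wV^n_t .
\end{equation}
For $0\le\chi\le1$, apply \eqref{conc} to the level sets of $\chi$ and use the concavity of $\omega$. This gives $\int\chi V_t\,d\gamma\le\ell(t)\omega(\int\chi\,d\gamma)$. By conditioning on $X$, the same inequality holds for $V^n_t$ and $\gamma^n$.

\textbf{Step 2} (a priori estimate). Let $\xi_t(y)$ be the maximal solution of $\dot\xi=F^n_t(\xi)$, $\xi_0=y$. Let $O_t$ be the open set of those $y$ for which it exists on $[0,t]$. Then $\xi_t$ is a diffeomorphism of $O_t$ onto an open set. By Liouville's formula and \eqref{divn}, its Jacobian $J_t=w(\xi_t)\det D\xi_t/w$ with respect to $\gamma^n$ satisfies $\dot J_t\ge-V^n_t(\xi_t)J_t$.

Fix $t$ and a Borel function $\chi:H_n\to[0,1]$. Put $\chi_0=1_{O_t}\,\chi\circ\xi_t$. For $s\le t$ let $\chi_s$ be $\chi_0\circ\xi_s^{-1}$ on $\xi_s(O_t)$ and $0$ elsewhere. The function $\alpha(s)=\int\chi_s\,d\gamma^n=\int\chi_0J_s\,d\gamma^n$ satisfies
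\[
\alpha(s)\le\alpha(t)+\int_s^t\!\!\int\chi_\tau V^n_\tau\,d\gamma^n\,d\tau\le\int\chi\,d\gamma^n+\int_s^t\ell(\tau)\,\omega(\alpha(\tau))\,d\tau .
\]
Bihari's inequality yields $\alpha(0)\le\Phi(\int\chi\,d\gamma^n)$. Therefore
\[
\int\chi_0\rho^n_0\,d\gamma^n=\E[\chi_0(Y_n)\rho_0(X)]\le\kappa_0(\alpha(0))\le\kappa\Big(\int\chi\,d\gamma^n\Big).
\]
Let $\rho^n_t\gamma^n$ be the image of $1_{O_t}\rho^n_0\gamma^n$ under $\xi_t$, and put $R^n_t=\rho^n_t(Y_n)$. Conditioning on $Y_n$, we obtain
\begin{equation}\label{uin}
\E[\chi R^n_t]\le\kappa(\E\chi)\qquad\text{for every random variable }0\le\chi\le1 .
\end{equation}
In particular, for every event $E$,
\[
\E\big[1_E|F_t(X)|R^n_t\big]\le\int_0^\infty\kappa\big(\min\{\P(E),\gamma(|F_t|>\lambda)\}\big)\,d\lambda\le m(t).
\]
So the family $(R^n_t)_{n,t}$ is uniformly integrable, and so is $(|F_t(X)|R^n_t)_n$ whenever $m(t)<\infty$.

The mean length of the trajectories with respect to $\rho^n_0\gamma^n$ is at most $\int_0^Tm\,dt<\infty$. Hence $\rho_0^n\gamma^n$-almost all of them exist on $[0,T]$. It follows that for $\varphi\in\FC^1_b$
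\begin{equation}\label{eqn}
\E[\varphi(Y_n)R^n_t]=\E[\varphi(Y_n)\rho_0(X)]+\int_0^t\E\big[\langle P_nD\varphi(Y_n),F_s(X)\rangle R^n_s\big]\,ds .
\end{equation}

\textbf{Step 3} (passage to the limit). Define $\hat\rho^n_t$ by $\hat\rho^n_t(X)=\E[R^n_t\,|\,X]$. In \eqref{eqn} replace $\varphi(Y_n)$ by $\varphi(X)$ and $P_nD\varphi(Y_n)$ by $D\varphi(X)$. By Step 2 and dominated convergence in $s$, the error tends to $0$ uniformly in $t$. Thus
\[
\int\varphi\hat\rho^n_t\,d\gamma=\int\varphi\rho_0\,d\gamma+\int_0^t\!\!\int\langle D\varphi,F_s\rangle\hat\rho^n_s\,d\gamma\,ds+o(1),
\]
and the inner integral is bounded by $\|D\varphi\|_\infty m(s)$. By \eqref{uin}, all $\hat\rho^n_t$ belong to the set of probability densities satisfying \eqref{ui}. This set is weakly compact in $L^1(H,\gamma)$, and countably many $\varphi\in\FC^1_b$ generate its weak topology. By the Arzel\`a--Ascoli argument, a subsequence converges weakly, for every $t$, to a weakly continuous curve $\rho_t$ in this set.

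For a.e.\ $s$ the functions $|F_s|\hat\rho^n_s$ are uniformly integrable, so the inner integrals converge, and $\int|F_s|\rho_s\,d\gamma\le m(s)$. By Pettis' theorem $\rho$ has a jointly Borel version. This version solves \eqref{CE}.
\end{proof}

Together with Example \ref{ex1}(ii), part (i) of the next corollary contains \cite[Theorem 2.1]{DFR}.

\begin{Corollary}\label{cexp}
Assume Hypothesis \ref{h2} in the form \eqref{exp}, and let $\rho_0$ be a probability density.

(i) If $F$ is bounded and $\rho_0\log\rho_0\in L^1(H,\gamma)$, there is a solution with $\sup_t\int\rho_t\log\rho_t\,d\gamma<\infty$.

(ii) If $\rho_0\in L^{r_0}(H,\gamma)$ with $1<r_0\le\infty$, and $\int_0^T\|F_t\|_p\,dt<\infty$ for some finite $p>r_0'e^{T/\delta}$, there is a solution in $L^\infty(0,T;L^{p'}(H,\gamma))$.
\end{Corollary}

\begin{proof}
With $\omega$ and $\ell$ as in Example \ref{ex1}(i) we have $\Phi(r)\le e^Kr^\theta$, where $\theta=e^{-L}$. Moreover $\theta\to e^{-T/\delta}$ as $K\to\infty$.

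(i) Since $\gamma(\rho_t>\lambda)\le1/\lambda$, \eqref{ui} gives
\[
\int\rho_t\log^+\rho_t\,d\gamma=\int_1^\infty\!\!\int_{\{\rho_t>\lambda\}}\rho_t\,d\gamma\,\frac{d\lambda}\lambda\le\int_0^1\kappa_0(e^Kr^\theta)\,\frac{dr}r .
\]
The last integral is finite because $\kappa_0(r)\le\sqrt r+\int_{\{\rho_0>1/\sqrt r\}}\rho_0\,d\gamma$.

(ii) For large $K$, H\"older's inequality gives $\kappa(r)\le Cr^\vartheta$ with $\vartheta=\theta/r_0'>1/p$. By Chebyshev's inequality $m(t)\le C\|F_t\|_p$, so \eqref{flux} holds. By \eqref{ui}, $\rho_t$ is bounded in weak $L^{1/(1-\vartheta)}$, and $1/(1-\vartheta)>p'$.
\end{proof}

The Osgood condition is the exact threshold.

\begin{Proposition}\label{psharp}
Let $\omega$ be as in Hypothesis \ref{h2}, except that $\int_0^1dr/\omega(r)<\infty$. Let $\gamma$ be a nondegenerate centered Gaussian measure. There is a bounded autonomous field satisfying \eqref{div} and \eqref{conc} for which \eqref{CE} has no solution with $\rho_0=1$, whatever $T>0$.
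\end{Proposition}

\begin{proof}
Let $e$ be a unit eigenvector of the covariance and let $\Psi$ be the distribution function of $\langle x,e\rangle$. Then $y(x)=\Psi(\langle x,e\rangle)-\frac12$ is uniformly distributed on $(-\frac12,\frac12)$. Take a smooth nonincreasing $\eta$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Set
\[
v(y)=-\operatorname{sign}(y)\,(\omega\eta)(|y|),\qquad F(x)=\frac{v(y(x))}{\Psi'(\langle x,e\rangle)}\,e .
\]
Then $F$ is bounded, $\langle Dy,F\rangle=v(y)$, and $D_x^*F=-v'(y)\le\omega'(|y|)=:V$. Since $\omega'$ is nonincreasing, $\int_EV\,d\gamma\le2\omega(\gamma(E)/2)\le2\omega(\gamma(E))$.

Suppose that $\rho$ is a solution. Let $\tau(y)=\int_0^{|y|}dr/\omega(r)$, and let $0<t_0<\min\{T,\tau(\frac18)\}$ be a Lebesgue point of $t\mapsto\rho_t$. For small $\epsilon>0$ choose a monotone $g\in C^1(\R)$, equal to $0$ below $t_0+\epsilon$ and to $1$ above $t_0+2\epsilon$. On $[0,t_0]\times H$ the function $u=g(\tau(y)+t)$ vanishes near $y=0$ and equals $1$ for $|y|\ge\frac18$. It is of class $C^1_b$ and satisfies $D_tu+\langle D_xu,F\rangle=0$. Hence
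\[
\int g(\tau(y)+t_0)\rho_{t_0}\,d\gamma=\int g(\tau(y))\,d\gamma .
\]
Letting $\epsilon\to0$ we get $\int\rho_{t_0}\,d\gamma=\gamma(\tau(y)>t_0)<1$. This contradicts conservation of mass.
\end{proof}

\section{Uniqueness}

\subsection{Notations and preliminaries}
The regularity of $F$ will enter through the following quantity, a scale-by-scale version of Haj\l asz's seminorm \cite{Ha}.

\begin{Definition}
Let $F:H\to H$ be Borel and $1\le p<\infty$. We denote by $[F]_p$ the least $M\in[0,\infty]$ such that
\[
\int|F(x)-F(y)|\,\Pi(dx,dy)\le Mr\|v\|_{p'}
\]
whenever $0<r\le1$ and $\Pi$ is a nonnegative measure on $\{|x-y|\le r\}$ whose two marginals add up to $v\gamma$, with $v\in L^{p'}(H,\gamma)$.
\end{Definition}

This seminorm depends only on the $\gamma$-equivalence class of $F$. By Fatou's lemma it is lower semicontinuous under $\gamma$-a.e.\ convergence. It is small when $F(x)$ can be recovered accurately from a noisy observation of $x$.

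\begin{Lemma}\label{lover}
Suppose that for every $r\in(0,1]$ there are a Markov kernel $K_r$ from $H$ to some measurable space, and an $H$-valued measurable map $\Psi_r$ on that space, such that $\|K_r(x,\cdot)-K_r(y,\cdot)\|_{TV}\le1$ whenever $|x-y|\le r$, and
\[
\int_H\!\int|F(x)-\Psi_r(z)|^p\,K_r(x,dz)\,\gamma(dx)\le(Mr)^p .
\]
Then $[F]_p\le2M$.
\end{Lemma}

\begin{proof}
Let $g(x)=\int|F(x)-\Psi_r(z)|K_r(x,dz)$, so that $\|g\|_p\le Mr$. If $|x-y|\le r$, the measure $K_r(x,\cdot)\wedge K_r(y,\cdot)$ has mass at least $\frac12$. Integrate against it the inequality $|F(x)-F(y)|\le|F(x)-\Psi_r(z)|+|F(y)-\Psi_r(z)|$. This gives $|F(x)-F(y)|\le2(g(x)+g(y))$. Now integrate with respect to $\Pi$ and use H\"older's inequality.
\end{proof}

\subsection{A uniqueness criterion}
In this subsection $\gamma$ is arbitrary.

\begin{Proposition}\label{pcrit}
Let $1\le p<\infty$, and suppose that $[F_t]_p\le m(t)<\infty$ for a.e.\ $t$, with $m$ measurable. If $p=1$, suppose also that for a.e.\ $t$ the infimum of $[F_t-G]_1$ over all Lipschitz maps $G$ is zero. Then for each initial datum there is at most one solution such that $\rho_t\in L^{p'}(H,\gamma)$ for a.e.\ $t$ and $\int_0^Tm(t)\|\rho_t\|_{p'}\,dt<\infty$.
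\end{Proposition}

\begin{proof}
By linearity we may take $\rho_0=0$. Let $K\in\mathbb N$, $\epsilon=2^{-K}$ and
\[
c(r)=\log\Big(1+\frac{r\wedge1}\epsilon\Big).
\]
This function is concave and nondecreasing, and its right derivative is $c'(r)=1_{\{r<1\}}/(\epsilon+r)$. So $c(|x-y|)$ is a bounded metric on $H$. Let $\mathcal L$ be the set of all $\varphi\in\FC^\infty_b$ that are $1$-Lipschitz for this metric; they satisfy $|D\varphi|\le1/\epsilon$. Put
\[
R(t)=\sup_{\varphi\in\mathcal L}\int_0^t\!\!\int_H\langle D\varphi,F_\tau\rangle\rho_\tau\,d\gamma\,d\tau .
\]
Then $R$ is absolutely continuous and $R(0)=0$.

Let $J$ be the set of common Lebesgue points of the $L^1$-valued maps $t\mapsto\rho_t$ and $t\mapsto\rho_tF_t$. For $t\in J$ we have $\int\rho_t\,d\gamma=0$ and $R(t)=\sup_{\mathcal L}\int\varphi\rho_t\,d\gamma$. Any function that is $1$-Lipschitz for our metric is a bounded pointwise limit of elements of $\mathcal L$: compose with $P_n$ and mollify. By Kantorovich--Rubinstein duality there is therefore a coupling $\Pi_t$ of $\rho_t^+\gamma$ and $\rho_t^-\gamma$ such that $R(t)=\int c(|x-y|)\,d\Pi_t$.

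\textbf{Step 1}. We claim that at every $t\in J$ where $R$ is differentiable,
\begin{equation}\label{der}
R'(t)\le\int|F_t(x)-F_t(y)|\,c'(|x-y|)\,\Pi_t(dx,dy).
\end{equation}
Let $G\in\VFC^\infty_b$ and $\varphi\in\mathcal L$, and let $h>0$ be such that $t+h\in J$. On $[t,t+h]$ use the test function $u(\tau,x)=\varphi(x+(t+h-\tau)G(x))$. It satisfies
\[
|D_\tau u+\langle D_xu,F_\tau\rangle|\le\epsilon^{-1}\big(|F_\tau-G|+h\|DG\|_\infty|F_\tau|\big).
\]
By the concavity of $c$,
\[
\int u(t,\cdot)\rho_t\,d\gamma\le\int c\big(|x-y|+h|G(x)-G(y)|\big)\,d\Pi_t\le R(t)+h\int|G(x)-G(y)|\,c'(|x-y|)\,d\Pi_t .
\]
Since $u(t+h,\cdot)=\varphi$, taking the supremum over $\varphi$ gives
\[
\frac{R(t+h)-R(t)}h\le\int|G(x)-G(y)|\,c'(|x-y|)\,d\Pi_t+\frac1{\epsilon h}\int_t^{t+h}\!\big(\|(F_\tau-G)\rho_\tau\|_1+h\|DG\|_\infty\|F_\tau\rho_\tau\|_1\big)\,d\tau .
\]
Let $h\to0$. Since $c'\le1/\epsilon$ and the marginals of $\Pi_t$ add up to $|\rho_t|\gamma$, we obtain \eqref{der} up to an error $2\epsilon^{-1}\|(F_t-G)\rho_t\|_1$. The claim follows because $\VFC^\infty_b$ is dense in $L^1(|\rho_t|\gamma;H)$.

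\textbf{Step 2}. Split $\{|x-y|<1\}$ into the sets $E_k=\{2^{-k-1}\le|x-y|<2^{-k}\}$, $0\le k<K$, and $E_K=\{|x-y|<2^{-K}\}$. On $E_k$ we have $c'(|x-y|)\le2^{k+1}$. Let $v_k\gamma$ be the sum of the marginals of $1_{E_k}\Pi_t$. Since $\sum_kv_k\le|\rho_t|$, H\"older's inequality gives
\[
\sum_{k=0}^K\|v_k\|_{p'}\le(K+1)^{1/p}\|\rho_t\|_{p'} .
\]
Let $G$ be any Lipschitz map. Writing $F_t=G+(F_t-G)$ in \eqref{der}, we get
\[
R'(t)\le\operatorname{Lip}(G)\,\|\rho_t\|_1+2(K+1)^{1/p}\,[F_t-G]_p\,\|\rho_t\|_{p'} .
\]
The choice $G=0$ shows that $R'(t)/(K+1)\le2m(t)\|\rho_t\|_{p'}$. Moreover $\limsup_{K\to\infty}R'(t)/(K+1)\le0$ for a.e.\ $t$. For $p>1$ this follows again with $G=0$, and for $p=1$ it follows from the additional assumption. By the reverse Fatou lemma, $R(t)/(K+1)\to0$ for every $t$.

Finally, let $\varphi\in\FC^\infty_b$ with $|\varphi|\le\frac12$ and $|D\varphi|\le1$. By concavity $c(1)\varphi\in\mathcal L$, and $c(1)\ge K\log2$. Hence, for $t\in J$, $|\int\varphi\rho_t\,d\gamma|\le R(t)/(K\log2)\to0$. Thus $\rho_t=0$.
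\end{proof}

\subsection{Main result}

\begin{Theorem}\label{tmain}
Let $1\le p<\infty$ and assume one of the following:
\begin{itemize}
\item[(a)] $\gamma$ is log-concave and $s=p$;
\item[(b)] $\gamma$ satisfies Hypothesis \ref{h3}, and $s\in(p,\infty]$ is such that $\frac1s+\frac1{aq}\le\frac1p$.
\end{itemize}
Suppose that for a.e.\ $t$ we have $F_t\in W^{1,p}(H,\gamma;H)$ and $\|F_t\|_s+\|DF_t\|_p\le m(t)$, where $m\in L^1(0,T)$. Then for each initial datum, \eqref{CE} has at most one solution in $L^\infty(0,T;L^{p'}(H,\gamma))$.
\end{Theorem}

\begin{proof}
If $p=1$ we may lower $s$ to a finite value, because $aq>1$. The assertion now follows from Proposition \ref{pcrit} and Proposition \ref{posc} below.
\end{proof}

For the solution $X(t,x)$ of \eqref{RD}, the seminorm used in \cite[Definition 3.9]{DFR} can be written, by the invariance of $\gamma$, as
\[
\|F\|_{\mathcal V}^2=\sup_{0<t<1}\frac1{2t}\int_H\E|F(X(t,x))-F(x)|^2\,\gamma(dx).
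\]

\begin{Corollary}\label{cRD}
Let $\gamma$ be the invariant measure of \eqref{RD}, where $B\in L(H)$ is any operator with a bounded inverse.

(i) The conclusion of Theorem \ref{tmain} holds whenever $1\le p<s\le\infty$.

(ii) If $\|F_t\|_{\mathcal V}\le m(t)<\infty$ with $m$ measurable, then for each initial datum there is at most one solution with $\rho_t\in L^2(H,\gamma)$ for a.e.\ $t$ and $\int_0^Tm(t)\|\rho_t\|_2\,dt<\infty$.
\end{Corollary}

\begin{proof}
Part (i) follows from Theorem \ref{tmain}(b) and Proposition \ref{pRD}, with $q$ large.

For (ii), let $K_r(x,\cdot)$ be the law of $X(t,x)$ with $t=\|B^{-1}\|^2r^2$, and let $\Psi_r=F$. By \eqref{BEL} below, these kernels satisfy the total variation condition of Lemma \ref{lover}. Divide $[0,t]$ into $n>\|B^{-1}\|^2$ equal parts. The triangle inequality and the invariance of $\gamma$ give
\[
\int\E|F(X(t,x))-F(x)|^2\,\gamma(dx)\le2nt\,\|F\|^2_{\mathcal V}.
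\]
Hence $[F]_2\le C\|F\|_{\mathcal V}$, and Proposition \ref{pcrit} applies.
\end{proof}

Since $(-A)^{-\theta_0}$ is bounded, $\|F\|_{\mathcal V}\le C\|(-A)^{\theta_0}F\|_{\mathcal V}$. So under the assumptions of \cite[Theorem 3.11]{DFR}, part (ii) gives uniqueness in $L^p(0,T;L^p(H,\gamma))$, $p>2$. This is the class for which the commutator estimate of \cite{DFR} is stated. On the class printed in that theorem, see Remark \ref{rsharp}.

Combining the above with Corollary \ref{cexp}(ii), applied to the positive and negative parts of $\rho_0$, we obtain well-posedness.

\begin{Corollary}
Let $\gamma$ be log-concave or the invariant measure of \eqref{RD}. Assume Hypothesis \ref{h2} in the form \eqref{exp}. Let $1<r_0\le\infty$ and $r_0'e^{T/\delta}<p<s\le\infty$, and suppose that $F_t\in W^{1,p}(H,\gamma;H)$ with $\|F_t\|_s+\|DF_t\|_p\in L^1(0,T)$. Then for every $\rho_0\in L^{r_0}(H,\gamma)$ there is exactly one solution in $L^\infty(0,T;L^{p'}(H,\gamma))$.
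\end{Corollary}

\begin{Remark}\label{rsharp}
The exponent $p'$ cannot be lowered. Let $1<r<p'$ and choose $d$ with $\frac1r+\frac1p>1+\frac1d$. By \cite[Theorem 1.1]{MS}, there is a divergence-free field $v\in C([0,T];W^{1,p}\cap L^{r'})$ on the torus $\mathbb T^d$ whose continuity equation has a nonzero solution $u\in C([0,T];L^r)$ with $u_0=0$.

Let $\gamma$ be the invariant measure of \eqref{RD} with $B=I$. Its density with respect to $\gamma_0=N(0,\frac12(-A)^{-1})$ is bounded, and is bounded away from zero on balls of $C([0,1])$. In the eigenbasis of $A$, introduce polar coordinates $(R_j,\theta_j)_{j\le d}$ on $H_{2d}=(\R^2)^d$. Put $F=\zeta(R)\sum_jv_j(t,\theta)\,\partial/\partial\theta_j$, where $\zeta\in C_c^\infty((0,\infty)^d)$ equals $1$ on $[1,2]^d$. Let $\nu$ be the marginal of $\gamma_0$ on $H_{2d}^\perp$, restricted to a large ball of $C([0,1])$. Then
\[
u_t(\theta)\,d\theta\otimes1_{[1,2]^d}\,dR\otimes\nu
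\]
is a nonzero solution with zero initial datum. Its density lies in $L^\infty(0,T;L^r(H,\gamma))$, while $F$ is bounded in $W^{1,p}\cap L^{r'}$ uniformly in $t$.

For $p=2$ this field satisfies the assumptions of \cite[Theorem 3.11]{DFR}, with both exponents there equal to $r'$. Indeed, it takes values in $H_{2d}$, $\operatorname{div}F=0$, and $\|\cdot\|_{\mathcal V}$ is bounded by the $L^2$ norm of the derivative because the semigroup is symmetric. So the uniqueness class printed in that theorem, which carries the conjugate exponents, is too large.
\end{Remark}

\subsection{Estimating the oscillation}
We first show that the Poincar\'e inequality of Appendix A survives a change of density, up to an error of high order in the logarithmic derivative of the density.

\begin{Lemma}\label{lweight}
Let $\mu=e^{-U}dx$ be a probability on $\R^N$, with $U$ real valued and $U-\frac12\langle\Sigma^{-1}x,x\rangle$ convex for a positive definite matrix $\Sigma$. Let $\nu=g\mu$ be a probability with $g\in W^{1,1}_{loc}$. Let $1\le p\le\sigma\le q<\infty$ and $\frac1s=\frac1p-\frac1\sigma$. Put $\zeta=|\Sigma^{1/2}Dg|/g$ and suppose that $z=\|\zeta\|_{L^q(\nu)}$ is finite. Then for $G\in C^1_b(\R^N;\R^N)$
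\[
\|G-\nu(G)\|_{L^p(\nu)}\le C\|DG\,\Sigma^{1/2}\|_{L^p(\nu)}+C\|G\|_{L^s(\nu)}\,z^{q/\sigma},
\]
where $C$ depends only on $p$ and $q$.
\end{Lemma}

\begin{proof}
The function $\psi=g^{1/q}$ belongs to $W^{1,q}_{loc}$. It satisfies $\|\psi\|_{L^q(\mu)}=1$ and $\|\Sigma^{1/2}D\psi\|_{L^q(\mu)}=z/q$. Lemma \ref{lpoin} gives $\|\psi-\mu(\psi)\|_{L^q(\mu)}\le Cz$. Hence $|1-\mu(\psi)|\le Cz$, and so $\|\psi-1\|_{L^q(\mu)}\le Cz$. On the set $E=\{|\psi-1|>\frac14\}$ we have $\psi\le5|\psi-1|$. Therefore
\[
\nu(E)=\int_E\psi^q\,d\mu\le Cz^q .
\]
Let $\chi=\theta(\psi)$, where $\theta$ is smooth, takes values in $[0,1]$, equals $1$ on $[\frac34,\frac54]$ and is supported in $[\frac12,\frac32]$. Then $\chi=1$ outside $E$, and $|\Sigma^{1/2}D\chi|\le C\zeta1_E$. Wherever $\chi$ or $D\chi$ is nonzero we have $2^{-q}\le g\le2^q$. In particular $c=\mu(\chi G)$ satisfies $|c|\le C\|G\|_{L^s(\nu)}$. Applying Lemma \ref{lpoin} to $\chi G$, and then H\"older's inequality, we find
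\begin{align*}
\|G-c\|_{L^p(\nu)}&\le C\|\chi G-c\|_{L^p(\mu)}+\|(G-c)1_E\|_{L^p(\nu)}\\
&\le C\|DG\,\Sigma^{1/2}\|_{L^p(\nu)}+C\|G\zeta1_E\|_{L^p(\nu)}+C\|G\|_{L^s(\nu)}\,\nu(E)^{1/\sigma}\\
&\le C\|DG\,\Sigma^{1/2}\|_{L^p(\nu)}+C\|G\|_{L^s(\nu)}\big(z\,\nu(E)^{\frac1\sigma-\frac1q}+\nu(E)^{\frac1\sigma}\big).
\end{align*}
The last bracket is at most $Cz^{q/\sigma}$. Replacing $c$ by $\nu(G)$ costs a factor $2$.
\end{proof}

\begin{Proposition}\label{posc}
Assume (a) or (b) of Theorem \ref{tmain}. For every $F\in W^{1,p}(H,\gamma;H)\cap L^s$,
\begin{equation}\label{osc}
[F]_p\le C\big(\|DF\|_p+\|F\|_s\big).
\end{equation}
If $s<\infty$, the infimum of $[F-G]_p$ over $G\in\VFC^1_b$ is zero.
\end{Proposition}

\begin{proof}
\textbf{Step 1} (cylindrical fields). Let $F=G\circ P_N$ with $G\in C^1_b(H_N;H_N)$. We use the basis of Hypothesis \ref{h3} in case (b), and any basis in case (a). For $r\in(0,1]$ let $K_r(x,\cdot)$ be the Gaussian measure $N(P_Nx,r^2I)$ on $H_N$. Then $\|K_r(x,\cdot)-K_r(y,\cdot)\|_{TV}\le|x-y|/r$.

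Let $X\sim\gamma_N$ and $Y=X+rZ$, where $Z$ is an independent standard Gaussian vector. The conditional law of $X$ given $Y=y$ is
\[
\nu_y(dx)\ \propto\ e^{-|x-y|^2/(2r^2)}\,\gamma_N(dx).
\]
Take $\Psi_r(y)=\nu_y(G)$. By Lemma \ref{lover} it suffices to prove that
\[
I:=\Big(\E\,\|G-\nu_Y(G)\|^p_{L^p(\nu_Y)}\Big)^{1/p}\le Cr\big(\|DF\|_p+\|F\|_s\big),
\]
with $C$ independent of $N$ and $r$.

In case (a), $\gamma_N$ has a log-concave density on the affine hull of its support \cite{Bo}. Lemma \ref{lpoin} applies to $\nu_y$ on that space with $\Sigma=r^2I$. Averaging over $y$ gives $I\le Cr\|DF\|_p$.

In case (b), write $\nu_y=g_y\mu_y$, where $\mu_y\propto\exp(-U_N-|\cdot-y|^2/(2r^2))\,dx$. Then $Dg_y/g_y=Df_N/f_N$. Lemma \ref{lweight} applies with $\Sigma=(r^{-2}I+S_N)^{-1}$ and $\frac1\sigma=\frac1p-\frac1s$; by assumption $\sigma\le aq$. For $\lambda\ge0$ the number $r^{-2}+\lambda$ is at least as large as both $r^{-2}$ and $1+\lambda$. Hence
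\[
\Sigma\le r^2I,\qquad\Sigma\le r^{2a}(I+S_N)^{-(1-a)} .
\]
So the numbers $z_y$ of Lemma \ref{lweight} satisfy
\[
\E\,z_Y^q=\int|\Sigma^{1/2}Df_N/f_N|^q\,d\gamma_N\le(Mr^a)^q .
\]
Averaging that lemma over $y$ and using H\"older's inequality, we obtain
\[
I\le Cr\|DF\|_p+C\|F\|_s\,(\E\,z_Y^q)^{1/\sigma}\le Cr\|DF\|_p+CM^{q/\sigma}r^{aq/\sigma}\|F\|_s .
\]
Since $aq/\sigma\ge1$, this is the required bound.

\textbf{Step 2} (approximation). Every $G\in\VFC^1_b$ is the limit of $P_NG(P_N\cdot)$, boundedly and in $W^{1,p}$. Let $T_k(x)=\eta(|x|/k)x$, where $\eta$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Suppose that $G_n\to F$ in $W^{1,p}$, with $G_n$ as in Step 1. Then the fields $T_k\circ G_n$ are again as in Step 1 and are bounded by $2k$. By dominated convergence they tend to $T_k\circ F$ in $W^{1,p}$. Similarly $T_k\circ F\to F$ in $W^{1,p}$ as $k\to\infty$, and also in $L^s$ if $s<\infty$.

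Thus there are fields $F_n$ as in Step 1 that converge to $F$ a.e.\ and in $W^{1,p}$, with the following further property. If $s<\infty$ they converge in $L^s$, and if $s=\infty$ they are bounded by $2\|F\|_\infty$. Now \eqref{osc} follows from the lower semicontinuity of $[\,\cdot\,]_p$. The last assertion follows by applying \eqref{osc} to $F-F_n$.
\end{proof}

\subsection{The reaction--diffusion measure}
Let $\gamma$ be as in Example \ref{ex2}(iii). Put $\Lambda=-A$ and $e_j(\xi)=\sqrt2\sin(j\pi\xi)$, so that $\Lambda e_j=\pi^2j^2e_j$. For $\alpha\in(0,1]$ let $b_\alpha=b\circ(1-\alpha b)^{-1}$ be the Yosida approximation of $b$. It is smooth, decreasing and Lipschitz, and $|b_\alpha|+|b_\alpha'|$ is bounded by a polynomial independent of $\alpha$. Let $X_\alpha(t,x)$ solve \eqref{RD} with $b_\alpha$ in place of $b$, and let $\gamma^\alpha$ be the corresponding invariant measure.

We use the following known facts, collected in \cite[Section 3.1]{DFR}. As $\alpha\to0$, $X_\alpha(t,x)\to X(t,x)$ in mean square and $\gamma^\alpha\to\gamma$ weakly. Moreover
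\begin{equation}\label{mom}
\sup_\alpha\int_H|x|^n_{L^n(0,1)}\,\gamma^\alpha(dx)<\infty\qquad\text{for all }n\in\mathbb N .
\end{equation}
Finally, the Bismut--Elworthy--Li formula and the bound $\|D_xX_\alpha(t,x)\|\le1$ give, after letting $\alpha\to0$,
\begin{equation}\label{BEL}
\|\operatorname{Law}X(t,x)-\operatorname{Law}X(t,y)\|_{TV}\le\|B^{-1}\|\,t^{-1/2}\,|x-y| .
\end{equation}

\begin{Proposition}\label{pRD}
There is $a\in(0,1)$, depending only on $\|B\|$ and $\|B^{-1}\|$, such that $\gamma$ satisfies Hypothesis \ref{h3} for every finite $q>\max\{2,1/a\}$.
\end{Proposition}

\begin{proof}
For $t\le\infty$ let $Q_t=\int_0^te^{vA}BB^*e^{vA}\,dv$, and let $Q^N$ be the restriction of $P_NQ_\infty$ to $H_N$. Then
\begin{equation}\label{Qb}
0\le\Lambda^{1/2}Q_t\Lambda^{1/2}\le\tfrac12\|B\|^2 .
\end{equation}
Take $a$ from Lemma \ref{lmeyers}, with $c_1=\|B^{-1}\|^{-2}$ and $c_2=\|B\|^2$.

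\textbf{Step 1} (integration by parts). We use Bismut's method; a related formula was obtained in \cite{DD}. Fix $\alpha$, a time $\tau\ge1$ and a vector $k\in H_N$. Let $(X_t)$ be the stationary solution of the approximating equation, with law $\gamma^\alpha$. Set
\[
u_t=B^*e^{(\tau-t)A}k,\qquad\eta_t=\int_0^te^{(t-v)A}Bu_v\,dv=Q_te^{(\tau-t)A}k .
\]
The process $X+\epsilon\eta$ solves the same equation as $X$, with the same initial value, when $W$ is replaced by $W+\int_0^\cdot\theta^\epsilon_t\,dt$. Here
\[
\theta^\epsilon=\epsilon u+B^{-1}\big(b_\alpha(X)-b_\alpha(X+\epsilon\eta)\big).
\]
Since $|\theta^\epsilon|\le C_\alpha\epsilon$, Girsanov's theorem gives, for $\varphi\in\FC^1_b$,
\[
\E\Big[\varphi(X_\tau+\epsilon\eta_\tau)\exp\Big(-\int_0^\tau\langle\theta^\epsilon,dW\rangle-\frac12\int_0^\tau|\theta^\epsilon|^2dt\Big)\Big]=\E\,\varphi(X_\tau).
\]
As $\epsilon\to0$, $\theta^\epsilon/\epsilon$ converges boundedly to $u-B^{-1}b_\alpha'(X)\eta$. Also $\int_0^\tau\langle u,dW\rangle=\langle k,\int_0^\tau e^{(\tau-t)A}B\,dW_t\rangle$. Differentiating at $\epsilon=0$ and using the mild form of the equation, we obtain
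\begin{equation}\label{ibp}
\E\langle D\varphi(X_\tau),Q_\tau k\rangle=\E\big[\varphi(X_\tau)\langle k,X_\tau-\Xi\rangle\big],
\end{equation}
where
\[
\Xi=e^{\tau A}X_0+\int_0^\tau e^{(\tau-t)A}b_\alpha(X_t)\,dt+\int_0^\tau e^{(\tau-t)A}Q_t\,b_\alpha'(X_t)(B^{-1})^*\,dW_t .
\]

\textbf{Step 2} (moments). We claim that $\Lambda^{(1+a)/2}\Xi$ is bounded in $L^q(\Omega;H)$, uniformly in $\alpha$ and $\tau\ge1$. For $\beta>0$ we have $\|\Lambda^\beta e^{tA}\|\le C_\beta t^{-\beta}e^{-t}$. Since $(1+a)/2<1$, this and \eqref{mom} take care of the first two terms.

The operator of multiplication by a function $h\in H$ satisfies $\|\Lambda^{-1/2}h\|_{HS}^2=\sum_j(\pi j)^{-2}|he_j|^2\le|h|^2$. Together with \eqref{Qb} this gives
\[
\big\|\Lambda^{\frac{1+a}2}e^{(\tau-t)A}Q_t\,b_\alpha'(X_t)(B^{-1})^*\big\|_{HS}\le C(\tau-t)^{-a/2}e^{-(\tau-t)}\,|b_\alpha'(X_t)|_H .
\]
As $a<1$, the claim for the third term follows from the Burkholder--Davis--Gundy and Minkowski inequalities and \eqref{mom}.

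\textbf{Step 3} (conclusion). Let $G\in C_c^\infty(H_N;H_N)$. Apply \eqref{ibp} with $k=e_j$ and $\varphi=\langle G\circ P_N,e_j\rangle$, and sum over $j\le N$. Use Step 2, then let $\tau\to\infty$ and $\alpha\to0$. We get
\[
\Big|\int_{H_N}\big(\operatorname{tr}(DG\,Q^N)-\langle G,x\rangle\big)\,d\gamma_N\Big|\le C\,\big\|\Lambda^{-\frac{1+a}2}G\big\|_{L^{q'}(\gamma_N)},
\]
with $C$ independent of $N$. By duality there is a field $w_N$, with $\|\Lambda^{(1+a)/2}w_N\|_{L^q(\gamma_N)}\le C$, such that
\[
Q^ND\gamma_N=(w_N-x)\gamma_N
\]
in the sense of distributions. The derivatives of $\gamma_N$ are thus measures, so $\gamma_N$ has a density. They are absolutely continuous with respect to $\gamma_N$, so this density belongs to $W^{1,1}_{loc}$.

Write the density as $f_Ne^{-U_N}$, with $S_N=(Q^N)^{-1}$ and $U_N(x)=\frac12\langle S_Nx,x\rangle$. Then $Df_N/f_N=S_Nw_N$. By Lemma \ref{lmeyers},
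\[
\big|(I+S_N)^{-\frac{1-a}2}S_Nw_N\big|\le\big|(Q^N)^{-\frac{1+a}2}w_N\big|\le C\,\big|\Lambda^{\frac{1+a}2}w_N\big| .
\]
This proves Hypothesis \ref{h3}.
\end{proof}

\section{A counterexample}

One might hope that Theorem \ref{tmain} remains true under Hypothesis \ref{h1} alone, as it does in finite dimensions for fields with bounded divergence. It does not. As in Depauw's example \cite{De}, information arrives from infinitely small scales. Here it is passed from one coordinate to the next through regions that carry almost no mass.

\begin{Theorem}\label{tcounter}
Let $\dim H=\infty$. There are a probability measure $\gamma$ and an autonomous field $F$ such that
\begin{itemize}
\item[(i)] Hypothesis \ref{h1} holds, and each $\beta_h$ is bounded;
\item[(ii)] $F$ is bounded and continuous, $F\in W^{1,p}(H,\gamma;H)$ for all $p<\infty$, and $|D_x^*F|\le1$;
\item[(iii)] equation \eqref{CE} has two bounded solutions $\rho^\pm$, consisting of probability densities, which have the same initial datum and satisfy $\rho^+_t\ne\rho^-_t$ for every $t>0$.
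\end{itemize}
\end{Theorem}

\begin{proof}
\textbf{Step 1} (the field). Let $(e_k,e_k')_{k\ge1}$ be an orthonormal basis, with coordinates $(x_k,y_k)$. Put $\delta_k=64^{-k}$. Fix a nonnegative $\vartheta\in C_c^\infty(2,3)$ with integral $1$, and set $\vartheta_k(t)=4^k\vartheta(4^kt)$. Fix a smooth $\psi:\R\to[-1,1]$ with $\psi(z)=\operatorname{sign}z$ for $|z|\ge\frac12$. Define
\[
F=\sum_{k\ge1}F^k,\qquad F^k=2^{-k}e_k+\delta_k\,\vartheta_k(2^kx_k)\,\psi(y_{k+1}/\delta_{k+1})\,e_k' .
\]
The series converges uniformly, so $F$ is bounded and continuous.

\textbf{Step 2} (random trajectories). Let $w(t)=1/(4\cosh^2(t/2))$, a probability density with $|w'|\le w$. Take the following independent random variables: a uniform sign $\sigma$, a variable $S$ with density $w$, and variables $\xi_k,\eta_k$ distributed as small positive multiples of $S$. Call $k$ \emph{good} if $|\xi_k|<4^{-k}/2$ and $|\eta_k|<\delta_k/2$. Choose the multiples so that $k$ fails to be good with probability at most $2^{-k^2}$. Almost surely there is a least $k_0$ such that all $k\ge k_0$ are good, and $\P(k_0>k)\le2^{1-k^2}$.

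For $t\in\R$ put $x_k(t)=2^{-k}(t+\xi_k)$ for all $k$, and
\begin{equation}\label{high}
y_k(t)=\eta_k+\sigma\delta_k\int_{-\infty}^{t+\xi_k}\vartheta_k(v)\,dv\qquad\text{for }k\ge k_0 .
\end{equation}
For $k<k_0$ define $y_k$ by downward recursion:
\begin{equation}\label{low}
y_k(t)=\eta_k+\delta_k\int_{-\infty}^t\vartheta_k(v+\xi_k)\,\psi\big(y_{k+1}(v)/\delta_{k+1}\big)\,dv .
\end{equation}
Suppose that $k\ge k_0$ and $\vartheta_k(v+\xi_k)\ne0$. Then $v>\frac32\,4^{-k}$, hence $v+\xi_{k+1}>3\cdot4^{-k-1}$, and so $y_{k+1}(v)=\eta_{k+1}+\sigma\delta_{k+1}$. Consequently
\begin{equation}\label{read}
\psi\big(y_{k+1}(v)/\delta_{k+1}\big)=\sigma,\qquad\psi'\big(y_{k+1}(v)/\delta_{k+1}\big)=0 .
\end{equation}
Thus \eqref{low} holds for every $k$. This means that $X^\sigma(t)=\sum_k(x_k(t)e_k+y_k(t)e_k')$ solves $\dot X=F(X)$ on $\R$.

For $t\le0$ and $k\ge k_0$ we have $y_k(t)=\eta_k$, whatever the value of $\sigma$. By \eqref{low} it follows that
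\begin{equation}\label{past}
X^+(t)=X^-(t)\qquad\text{for all }t\le0 .
\end{equation}
We define $\gamma$ to be the law of $X^\sigma(S)$.

\textbf{Step 3} (proof of (i)). Fix $n$ and condition on $S$, $\sigma$ and $(\xi_k,\eta_k)_{k>n}$. This determines the coordinates of index larger than $n$, as well as the whole function $y_{n+1}(\cdot)$. By \eqref{low}, the map
\[
(\xi_k,\eta_k)_{k\le n}\longmapsto(x_k(S),y_k(S))_{k\le n}
\]
is a triangular $C^1$ diffeomorphism of $\R^{2n}$ with constant Jacobian determinant. Its derivative is bounded by a constant depending only on $n$, and hence so is the derivative of its inverse.

The density of $(\xi_k,\eta_k)_{k\le n}$ has a bounded logarithmic gradient. Therefore the conditional density $\varrho$ of the first $2n$ coordinates satisfies $|D\varrho|\le C_n\varrho$, with a deterministic $C_n$. For $h$ in the span of $(e_k,e_k')_{k\le n}$ we conclude that $|\int\partial_h\varphi\,d\gamma|\le C_n|h|\,\|\varphi\|_1$. This is (i).

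\textbf{Step 4} (proof of (ii)). The derivative of $F^k$ with respect to $x_k$ is bounded by $C2^{-k}$. The derivative with respect to $y_{k+1}$ is bounded by $C4^k$, and by \eqref{read} it vanishes at $X^\sigma(S)$ when $k_0\le k$. Hence
\[
\|DF^k\|_p\le C2^{-k}+C4^k\,2^{(1-k^2)/p}.
\]
This is summable in $k$, so $F\in W^{1,p}(H,\gamma;H)$. Next, for $\varphi\in\FC^1_b$,
\[
\int\langle D\varphi,F\rangle\,d\gamma=\E\int_\R\frac d{dt}\varphi(X^\sigma(t))\,w(t)\,dt=-\E\int_\R\varphi(X^\sigma(t))\,w'(t)\,dt .
\]
The right-hand side is at most $\|\varphi\|_1$ in absolute value. Thus $|D_x^*F|\le1$.

\textbf{Step 5} (proof of (iii)). For $t\ge0$ let $\mu^\pm_t$ be the law of $X^\pm(S+t)$ conditioned on $S<0$. Since $w(v-t)\le e^tw(v)$, we have $\mu^\pm_t\le4e^t\gamma$. The densities $\rho^\pm_t$ solve \eqref{CE}, because the $X^\pm$ are integral curves of $F$. By \eqref{past}, $\mu^+_0=\mu^-_0$.

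Let $E=\{y_k>\delta_k/2\text{ for all large }k\}$. By \eqref{high}, $X^\sigma(v)\in E$ if and only if $v>0$ and $\sigma=+1$. So for $t>0$ we have $\mu^-_t(E)=0$, whereas $\mu^+_t(E)=\P(S>-t\mid S<0)>0$.
\end{proof}

\appendix

\section{A vector valued Poincar\'e inequality}

The following lemma is well known.

\begin{Lemma}\label{lpoin}
Let $\mu=e^{-U}dx$ be a probability on $\R^N$, where $U:\R^N\to(-\infty,\infty]$ is such that $U-\frac12\langle\Sigma^{-1}x,x\rangle$ is convex, with $\Sigma$ positive definite. For $1\le p<\infty$ and $h\in C^1_b(\R^N;\R^k)$,
\[
\|h-\mu(h)\|_{L^p(\mu)}\le C_p\|Dh\,\Sigma^{1/2}\|_{L^p(\mu)},
\]
where $C_p$ depends only on $p$. If $U$ is finite, this holds for all $h\in W^{1,1}_{loc}$ with $h,Dh\in L^p(\mu)$.
\end{Lemma}

\begin{proof}
By a linear change of variables we may take $\Sigma=I$. By Caffarelli's contraction theorem \cite{Ca}, $\mu$ is the image of the standard Gaussian measure under a $1$-Lipschitz map $T$. Put $f=h\circ T$, so that $\|Df\|_{HS}\le\|Dh\|_{HS}\circ T$ a.e.

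We follow Maurey and Pisier \cite{Pi}. Let $Z,Z'$ be independent standard Gaussian vectors and let $Z_\theta=Z\cos\theta+Z'\sin\theta$. Then
\[
f(Z')-f(Z)=\int_0^{\pi/2}Df(Z_\theta)\dot Z_\theta\,d\theta ,
\]
and $(Z_\theta,\dot Z_\theta)$ has the same law as $(Z,Z')$. For any matrix $M$ we have $\E|MZ'|^p\le C_p\|M\|_{HS}^p$. The inequality now follows from those of Jensen and Minkowski. If $U$ is finite, the density of $\mu$ is continuous and positive, and the extension follows by cutting off and mollifying.
\end{proof}

\section{A remark on the Lyapunov equation}

The next lemma is an extrapolation in the spirit of Meyers \cite{Me}. Its constants do not depend on the dimension, and the matrices need not commute.

\begin{Lemma}\label{lmeyers}
Let $0<c_1\le c_2$. There are $a\in(0,1)$ and $C$, depending only on $c_1$ and $c_2$, with the following property. Let $\Lambda>0$ and $\mathcal C$ be symmetric matrices with $c_1I\le\mathcal C\le c_2I$, and let $Q=\int_0^\infty e^{-t\Lambda}\,\mathcal C\,e^{-t\Lambda}\,dt$. Then
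\[
\big|Q^{-\frac{1+a}2}w\big|\le C\,\big|\Lambda^{\frac{1+a}2}w\big|\qquad\text{for all }w .
\]
\end{Lemma}

\begin{proof}
Write $\mathcal C=c_2(I-K)$, so that $\|K\|\le1-c_1/c_2$. Then
\[
T:=\Lambda^{\frac{1+a}2}Q\Lambda^{\frac{1-a}2}=\frac{c_2}2(I-K_a),\qquad K_a=2\int_0^\infty\Lambda^{\frac{1+a}2}e^{-t\Lambda}Ke^{-t\Lambda}\Lambda^{\frac{1-a}2}\,dt .
\]
Diagonalizing $\Lambda$ gives
\[
\int_0^\infty t^{\pm a}\,\big|\Lambda^{\frac{1\pm a}2}e^{-t\Lambda}x\big|^2\,dt=2^{-1\mp a}\,\Gamma(1\pm a)\,|x|^2 .
\]
By the Cauchy--Schwarz inequality, $\|K_a\|\le(1-c_1/c_2)\sqrt{\Gamma(1+a)\Gamma(1-a)}$. Fix $a>0$ so small that this bound is less than $1$. Then $\|T^{-1}\|\le C$.

Since $Q\le\frac{c_2}2\Lambda^{-1}$, the L\"owner--Heinz inequality gives $Q^{1-a}\le C\Lambda^{-(1-a)}$. Therefore
\[
\big|Q^{\frac{1-a}2}Q^{-1}w\big|\le C\,\big|\Lambda^{-\frac{1-a}2}Q^{-1}w\big|=C\,\big|T^{-1}\Lambda^{\frac{1+a}2}w\big|\le C\,\big|\Lambda^{\frac{1+a}2}w\big| .\qedhere
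\]
\end{proof}

\end{document}
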